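\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,xcolor,tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title[Recognizing cores is undecidable]{Recognizing cores of upho lattices is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An upho lattice is an infinite graded lattice isomorphic to each of its principal order filters, and its core is the finite interval below the join of its atoms. Hopkins asked which finite graded lattices are cores. We show that no algorithm answers this question, even in rank three, the first rank where it is nontrivial. From a two-counter machine we build a rank-three lattice which is a core exactly when the machine runs forever. No upho lattice with one of these cores comes from a monoid, which answers a question of Hopkins and Lewis. We also show that isomorphism is undecidable for the upho lattices that do come from monoids, so that no algorithm lists those with a given core without repetition. We end with a counterexample to a conjecture of Hopkins and Lewis on pre-upho colorings.
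\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

An infinite poset is \dfn{upper homogeneous}, or \dfn{upho}, when the elements weakly above any one of its elements form a copy of the entire poset. These posets were introduced by Stanley~\cite{stanley}. They are very plentiful: even the finite-type $\N$-graded ones have uncountably many rank generating functions~\cite{ggss}. Upho \emph{lattices} appear to be much more constrained. The \dfn{core} of an upho lattice is the interval from its minimum to the join of its atoms, and Hopkins~\cite{note} proved that this finite lattice determines the rank generating function. He went on to propose classifying upho lattices, and identified the following as a necessary step~\cite[Question~1.2]{upho1}: \emph{which finite graded lattices are cores?}

Many examples are known on both sides. Boolean lattices, subspace lattices, partition lattices, and weak orders of finite Coxeter groups are cores, whereas the face lattices of cubes and cross polytopes of dimension at least three are not~\cite{upho1}. In rank two, every lattice with at least two atoms is a core.

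Hopkins and Lewis~\cite{upho2} then gave reasons to hope for an algorithmic answer. Call an upho poset \dfn{colorable} if it is the divisibility order of a left-cancellative monoid. They proved that a finite lattice is the core of only finitely many colorable upho lattices, and that an upho lattice must be colorable if its core has no nontrivial automorphisms. They asked whether all upho lattices are colorable~\cite[Question~5.1]{upho2}, and they outlined a possible algorithm for listing the colorable ones with a given core. Fu, Peng, and Zhang~\cite{fpz} had conjectured that all upho posets are colorable. Matsuoka~\cite{matsuoka} recently disproved this, but his example is not a lattice, and he left the lattice case open.

Our first main result, Theorem~\ref{thm:main}, says that \emph{it is undecidable whether a finite graded lattice of rank three is a core}. In fact the set of rank-three cores is not recursively enumerable, so no system of finite, checkable certificates can account for all of them. The same construction yields \emph{rank-three lattices which are cores, but are not the core of any colorable upho lattice} (Corollary~\ref{cor:nomonoid}). Thus monoids miss not only some upho lattices, but even some cores.

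Our second main result, Theorem~\ref{thm:iso}, says that undecidability persists for monoids. \emph{It is undecidable whether two colorable upho lattices with the same rank-three core are isomorphic}, and consequently no algorithm lists the colorable upho lattices with a given core once each. We also disprove the conjecture~\cite[Conjecture~5.3]{upho2} on which the proposed algorithm rests.

Hopkins~\cite{upho1} described his question as a kind of tiling problem, and the closest precedents for Theorem~\ref{thm:main} are the undecidability of the domino problem, due to Berger~\cite{berger}, and of the existence of a graph with a prescribed constant link, due to Bulitko~\cite{bulitko}. But there is an obstacle to imitating a tiling argument. All the filters of an upho lattice are isomorphic, so we cannot record different stages of a computation in different filters. Instead we draw \emph{all possible} steps of a machine, in an eventually periodic pattern of doubled wires, and let an \emph{automorphism} carry out the computation. The core forces the existence of an automorphism exchanging the two wires at the initial configuration. This exchange must spread along the whole run of the machine, and it is impossible at a halting configuration.

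After some background in Section~\ref{sec:background}, we show in Section~\ref{sec:sheets} how to turn certain lattices with finitely many kinds of filters into upho lattices. This construction is in the spirit of the dominating vertex construction of~\cite[\S4]{upho2} and of amalgams of Garside monoids~\cite{picantin}, and the map $\Delta$ used in it is modeled on multiplication by a Garside element~\cite{garside}. In Section~\ref{sec:machine} we build the lattice of a machine, and in Section~\ref{sec:auto} we analyze an arbitrary upho lattice having it as core. Section~\ref{sec:listing} treats monoids and poses two questions.

\section{Background on lattices, monoids, and machines} \label{sec:background}

\subsection{Lattices}

Our conventions are those of~\cite[\S2]{upho2}. In particular, $\lessdot$ is the cover relation and $V_x=\{y\colon y\geq x\}$ is the filter of $x$. A poset with minimum $\hat 0$ is \dfn{finite-type $\N$-graded} if it is partitioned into finite ranks, indexed by $\N=\{0,1,\ldots\}$, so that each maximal chain has the form $\hat 0=x_0\lessdot x_1\lessdot\cdots$ with $x_i$ of rank $i$.

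The \dfn{middle elements} of a rank-two interval $[y,v]$ are its elements other than $y$ and~$v$, and its \dfn{size} is the number of middle elements. In a finite graded poset of rank three, with $\hat 0$ and $\hat 1$, we call the atoms \dfn{points} and the coatoms \dfn{lines}. They form a bipartite \dfn{incidence graph}, and the poset is a lattice exactly when this graph has no $4$-cycle. The \dfn{size} of a line is its number of points, and the \dfn{degree} of a point is the number of lines through it. The \dfn{horizontal sum} of several rank-three lattices is obtained from their disjoint union by identifying all the minima and identifying all the maxima. We call the summands its \dfn{blocks}.

All our infinite lattices will be built using the following elementary lemma.

\begin{lemma} \label{lem:paste}
Let $\cA$ and $\cB$ be join semilattices, let $C=\cA\cap\cB$, and suppose that $\cB$ has a minimum $b_0\in C$. Assume that:
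\begin{enumerate}
\item[(i)] any two elements of $C$ have the same join in $\cA$ as in $\cB$;
\item[(ii)] each $p\in\cB$ has a least element $\bar p$ of $C$ above it;
\item[(iii)] if $c\in C$ is below an element of $\cB\setminus C$, then the interval $[b_0,c]$ of $\cA$ lies in $C$.
\end{enumerate}
Then $\cA\cup\cB$, with the order generated by the two given orders, is a join semilattice in which $\cA$ and $\cB$ keep their orders and their joins.
\end{lemma}

\begin{proof}
The two orders agree on $C$ by (i). So no new relations arise within $\cA$ or within $\cB$, and any relation between the two passes through an element of $C$. If $a,a'\in\cA$ are below $p\in\cB$, then $a\leq c\leq p$ and $a'\leq c'\leq p$ for some $c,c'\in C$, and so $a\vee a'\leq c\vee c'\leq p$. Hence $\cA$ keeps its joins, and symmetrically so does $\cB$.

Now let $a\in\cA$ and $p\in\cB$. Replacing $a$ by $a\vee b_0$ does not change their common upper bounds, so assume $a\geq b_0$. If $a\in C$, we can take the join in $\cB$. Otherwise all upper bounds of $a$ lie in $\cA$ by (iii), and the join is $a\vee\bar p$.
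\end{proof}

The hypotheses hold when $C$ is an interval of a graded lattice $\cA$, and $\cB$ is a finite graded lattice of the same rank as $C$ that contains $C$ as a sublattice. We call this \dfn{enlarging} the interval $C$.

We will apply Lemma~\ref{lem:paste} infinitely many times in succession and take the union. In every case the order will be generated by relations that raise rank by one, every element will lie above $\hat 0$ and have a cover, and every rank will be finite. The union is then a finite-type $\N$-graded join semilattice. It is therefore a lattice, the meet of two elements being the join of their finitely many common lower bounds.

\subsection{Upho lattices and monoids}

By an \dfn{upho lattice} we always mean a finite-type $\N$-graded lattice $\cL$ with $V_x\cong\cL$ for all $x\in\cL$. An \dfn{upho coloring} of $\cL$ assigns colors to the cover relations so that those of the form $\hat 0\lessdot s$ have distinct colors, and each $V_x$ has a color-preserving isomorphism to $\cL$.

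We use two facts about colorings. First, $\cL$ has an upho coloring if and only if it is the left divisibility order of a left-cancellative monoid with finitely many generators and length-preserving relations (\cite{fpz}; see~\cite[Lemma~3.1]{upho2}). This is the precise meaning of \dfn{colorable}. Second, a finite presentation of this monoid can be read from the colored core~\cite[Lemma~3.3]{upho2}. The generators are the colors, and for each two atoms $s,s'$ the relations equate the color words of the saturated chains from $\hat 0$ to $s\vee s'$ through $s$ with those through $s'$.

\subsection{Counter machines}

A \dfn{machine} $T$ has a finite set $Q$ of states, including an initial state $q_0$ and a different halting state $q_h$. A \dfn{configuration} is a pair $(q,x)\in Q\times\N^2$. If $q\neq q_h$, it has a unique successor $(q',x\pm e_i)\in Q\times\N^2$, where $e_1,e_2$ are the unit vectors. The state $q'$, the sign, and the index $i$ depend only on $q$ and on which coordinates of $x$ are zero. If $q=q_h$, there is no successor. A \dfn{move} is an ordered pair consisting of a configuration and its successor, which are its two \dfn{ends}. The machine \dfn{halts} if the sequence of successors of $(q_0,(0,0))$ reaches the state $q_h$.

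\begin{thm}[{Minsky~\cite[Chapter~14]{minsky}}] \label{thm:minsky}
From a Turing machine one can compute a machine $T$ which halts if and only if the Turing machine halts on the empty tape. In particular, the set of machines that do not halt is not recursively enumerable.
\end{thm}

The usual definition also allows steps that change neither counter. Such a step can be replaced by an increment followed by a decrement.

\section{Gluing sheets into upho lattices} \label{sec:sheets}

In this section we give a way to produce cores. The input is a lattice that need not be upho, but has finitely many kinds of filters and looks like $\N^3$ above a certain element. Write $\one=(1,1,1)=e_1+e_2+e_3$.

A \dfn{sheet} is a finite-type $\N$-graded lattice $\cK$, together with a \dfn{position} map $r\colon\cK\to\mathbb{Z}^3$ and an element $\delta\in\cK$, such that:
\begin{enumerate}
\item[(S1)] if $x\lessdot y$, then $r(y)-r(x)\in\{e_1,e_2,e_3\}$;
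\item[(S2)] $r$ maps $V_\delta$, called the \dfn{sink}, isomorphically onto $r(\hat 0)+\one+\N^3$;
\item[(S3)] if $x\lessdot y$, then $y\leq\Delta x$, where $\Delta x$ denotes the element of the sink at position $r(x)+\one$.
\end{enumerate}
The map $\Delta$ is order-preserving, and $[x,\Delta x]$ has rank three. An isomorphism of sheets is a poset isomorphism that preserves $\delta$, and preserves positions up to a translation. Each filter $V_x$ of a sheet is a sheet, with distinguished element $\Delta x$. A finite list of sheets, with repetitions allowed, is \dfn{closed} if each principal filter of each member is isomorphic as a sheet to some member.

Fix a closed list with $m\geq 2$ members, and let $\cK$ be a sheet isomorphic to one of them, with sink $\Omega$. We build a poset $\widehat\cK$ as a union of copies of sheets, with the order generated by the orders of these copies. Each element will have a position, and one of the copies containing it will be its \dfn{home}. We begin with $\cK$, which is the home of all its elements. To \dfn{attach} a sheet at an element $x$, we take a new copy of that sheet and do the following:
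\begin{itemize}
\item we translate its positions so that its minimum is at $r(x)$, and identify that minimum with $x$;
\item we identify each element of its sink with the element of $\Omega$ at the same position.
\end{itemize}
The new copy is the home of its remaining elements. For any element $x$, let $\cK^x$ be the filter of $x$ in its home. To \dfn{process} $x$, we set aside one member of the list isomorphic to $\cK^x$ and attach the other $m-1$ members at $x$. We obtain $\widehat\cK$ by processing the element of rank $0$, then all elements of rank $1$, and so on.

\begin{lemma} \label{lem:hatlattice}
The poset $\widehat\cK$ is a finite-type $\N$-graded lattice.
\end{lemma}

\begin{proof}
Processing $x$ creates only elements of larger rank than $x$, and finitely many of each rank. So each rank is finite. Each attachment is an instance of Lemma~\ref{lem:paste}, where $\cB$ is the new copy and $C$ consists of $x$ and the elements of $\Omega$ above $\Delta x$. Indeed, (i) holds because $x\leq\Delta x$ in the home of $x$, and joins in $\Omega$ never change. In (ii) we have $\bar x=x$, and $\bar p=p\vee\Delta x$ for $p\neq x$. In (iii) the only possible $c$ is $x$.
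\end{proof}

\begin{lemma} \label{lem:hatfilters}
Up to isomorphism, $\widehat\cK$ depends only on the isomorphism types in the list, with their multiplicities. Moreover, the filter of any $x$ in $\widehat\cK$ is $\widehat{\cK^x}$.
\end{lemma}

\begin{proof}
Attaching isomorphic sheets gives isomorphic results, since the identifications are dictated by positions. So it does not matter which of several isomorphic members we set aside. After processing $\hat 0$ we have all $m$ members, glued at their minima and along their sinks, whichever of them was $\cK$. For $x\neq\hat 0$ in this union, $\cK^x$ is the filter of $x$ in any one of the $m$ copies that contains it. Hence the rest of the construction does not depend on $\cK$ either.

For the second claim, let $W$ be the smallest set that contains $\cK^x$ and contains all copies attached at each of its elements. The sinks of these copies lie in the sink of $\cK^x$. If $y\in\cK^x$, then $\cK^y$ is the filter of $y$ in $\cK^x$, because either $y$ has the same home as $x$ or $y$ lies in the sink of that home. So $W$ is produced from $\cK^x$ by exactly the construction above.

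Now a copy containing an element $y$ is the home of $y$, or is attached at $y$, or has $y$ in its sink. In the last case the filter of $y$ in that copy is $\cK^y$. Thus every cover relation $y\lessdot z$ of $\widehat\cK$ belongs to $\cK^y$ or to a copy attached at $y$. It follows that $W$ is the whole filter of $x$, and that its order is that of $\widehat{\cK^x}$.
\end{proof}

We can now prove the main result of this section.

\begin{thm} \label{thm:glue}
The lattice $\widehat\cK$ is upho, and its core is the horizontal sum of the intervals $[\hat 0,\delta]$ of the $m$ sheets in the list. For each $x\in\cK$, the interval $[x,\Delta x]$ of $\cK$ is a block in the core of the filter of $x$ in $\widehat\cK$.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:hatlattice} and~\ref{lem:hatfilters} show that $\widehat\cK$ is an upho lattice. Suppose that the home of $y$ was attached at an element other than $\hat 0$. A saturated chain rising from $y$ can enter $\Omega$ only in the sink of a copy attached at an element other than $\hat 0$, and so $y\not\leq\delta$. Hence the interval $[\hat 0,\delta]$ of $\widehat\cK$ is the stated horizontal sum. It contains all the atoms by (S3), and two atoms from different blocks have join $\delta$. So it is the core. The last claim follows by applying this to $\widehat{\cK^x}$.
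\end{proof}

\begin{cor} \label{cor:gluecolor}
Suppose that the cover relations of the listed sheets are colored, that the list is closed with respect to color-preserving isomorphisms, and that the color of a cover $x\lessdot y$ in any of the sinks depends only on $r(y)-r(x)$. If the covers $\hat 0\lessdot s$ of all the listed sheets have pairwise distinct colors, then $\widehat\cK$ inherits an upho coloring.
\end{cor}

\begin{proof}
Use color-preserving isomorphisms throughout the construction. Two copies share cover relations only in $\Omega$, where their colors agree. The isomorphisms in the proof of Lemma~\ref{lem:hatfilters} then preserve colors.
\end{proof}

\section{The lattice of a counter machine} \label{sec:machine}

In this section we fix a machine $T$ and construct a rank-three lattice $L_T$, which we show is a core if $T$ does not halt. We first build a sheet $\cS$ that displays the moves of $T$. We then pad $\cS$ to a sheet $\cG$ in which the role of an element can be recognized from the sizes of rank-two intervals. Finally, $L_T$ is a horizontal sum of intervals of $\cG$.

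\subsection{The skeleton}

Start with $\N^3$, and replace each element $(i,0,k)$ with $k\geq 1$ by two copies $(i,0,k)^+$ and $(i,0,k)^-$. The position of an element is its coordinate vector. Declare $x\leq y$ if $r(x)\leq r(y)$ and $x,y$ do not have opposite signs. We call the result the \dfn{grid}. It is a lattice: the join is the coordinatewise maximum, with the inherited sign if one is needed, except that the second coordinate is raised to $1$ when the two signs are opposite. Put
\[ u\coloneqq(0,0,0), \qquad c^\pm\coloneqq(0,0,1)^\pm. \]
Below the grid add three elements $o,s,t$, with $o\lessdot s\lessdot u$ and $o\lessdot t\lessdot u$, at positions
\[ r(o)=(-1,-1,0), \qquad r(s)=r(t)=(-1,0,0). \]
See the left side of Figure~\ref{fig:skeleton}. With $\delta\coloneqq c^+$ this is a sheet, in which $\Delta o=c^+$ and $\Delta s=\Delta t=(0,1,1)$. For $y\neq o$, the element $\Delta y$ has no sign.

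Grid elements with positive third coordinate are called \dfn{plain}. The filter of a plain element is mapped by $r$ isomorphically onto a translate of $\N^3$, and we will never add anything above a plain element. The other grid elements form the \dfn{floor}, which we identify with the set $\N^2$ of counter values. For a floor element $x$, its \dfn{cube} is the interval $C_x\coloneqq[x,\Delta x]$, taken in the lattice under discussion. For $i\in\{1,2\}$, the cubes $C_x$ and $C_{x+e_i}$ meet in the rank-two interval $[x+e_i,\Delta x]$, which we call a \dfn{wall}. Its middle elements are lines of $C_x$ and points of $C_{x+e_i}$.

To \dfn{insert} an element into a rank-two interval $[y,v]$ means to enlarge that interval by one middle element. The new element gets position $r(y)+e_j$, for the largest $j$ with $r(y)+e_j\leq r(v)$. We now record the machine in two steps.
\begin{itemize}
\item For each move between counter values $x$ and $x+e_i$, in either direction, we insert two elements into the wall $[x+e_i,\Delta x]$. These are the \dfn{ports} of the move, and we give them the signs $+$ and $-$.
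\item For each configuration $(q,x)$ that is an end of some move, we add two points to $C_x$. These are its \dfn{hubs}, again with signs $+$ and $-$. For each move having $(q,x)$ as an end, we connect each of these hubs to the port of the same sign by a \dfn{wire}. This is a path in the incidence graph of $C_x$ with new interior vertices, of length two if the port is a point of $C_x$ and three if it is a line. In $C_u$ we also connect each hub of the initial configuration $(q_0,u)$ to the line $(1,0,1)^\pm$ of the same sign, by a wire of length three.
\end{itemize}
In the second step, new points of $C_x$ get position $x+e_3$ and new lines get position $x+e_1+e_3$. This step is an enlargement of $C_x$. Indeed, a cycle through a new vertex contains two whole wires that leave one hub and end at different old vertices, so it has length more than four. Moreover, no new vertex is adjacent to two old ones, so the old cube is a sublattice.

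\begin{figure}
\centering
\begin{tikzpicture}[scale=0.85,dot/.style={circle,fill,inner sep=1.3pt}]
\node[dot,label=left:{$o$}] (o) at (0,0) {};
\node[dot,label=left:{$s$}] (s) at (-0.8,0.8) {};
\node[dot,label=right:{$t$}] (t) at (0.8,0.8) {};
\node[dot,label=left:{$u$}] (u) at (0,1.6) {};
\node[dot,label=left:{$c^+$}] (p) at (-1.2,2.5) {};
\node[dot,label=right:{$c^-$}] (m) at (0,2.5) {};
\node[dot,label=right:{$e_2$}] (b) at (1.2,2.5) {};
\node[dot,label=above:{$(0,1,1)$}] (d) at (0,3.4) {};
\draw (o)--(s)--(u)--(t)--(o) (u)--(p)--(d) (u)--(m)--(d) (u)--(b)--(d);
\end{tikzpicture}
\qquad\vrule\qquad
\begin{tikzpicture}[scale=0.8,dot/.style={circle,fill,inner sep=1.3pt}]
\path (0,-1.5);
\node[dot,label=above:{$x+e_2+e_3$}] (w) at (-1,1.5) {};
\node[dot,label=below:{port}] (z) at (0,0) {};
\node[dot] (l) at (1,1.5) {};
\node[dot,label=below:{hub}] (h) at (2,0) {};
\node[dot] (k) at (3,1.5) {};
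\node[dot] (p) at (4,0) {};
\node[dot,label=above:{port}] (y) at (5,1.5) {};
\node[dot,label=below:{$x+e_1$}] (a) at (6,0) {};
\draw (w)--(z) (y)--(a);
\draw[very thick,blue] (z)--(l)--(h)--(k)--(p)--(y);
\end{tikzpicture}
\caption{On the left, the interval $[o,\Delta s]$ of the skeleton. On the right, part of the incidence graph of $C_x$: a hub wired to a port shared with $C_{x-e_1}$ and to a port shared with $C_{x+e_1}$.} \label{fig:skeleton}
\end{figure}

The resulting lattice $\cS$ is the \dfn{skeleton}. We refer to ports, hubs, and interior vertices of wires as \dfn{circuit elements}. They come in \dfn{opposite} pairs $y^+,y^-$. Each non-plain $y\geq u$ has a largest floor element below it, its \dfn{location}. The location of a port is the bottom of its wall, and that of any other circuit element is the bottom of the cube it was added to. By looking at the location and at the least grid element above it, we see that a port lies in just the two cubes sharing its wall, and that any other circuit element lies in just one cube. If $y$ has location $x$, then all covers of $y$ are below $\Delta x\leq\Delta y$. The positions were chosen to satisfy (S1), so $\cS$ is a sheet.

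The moves of $T$ depend on the counters only through which of them vanish. So if $x$ is a floor element with $x_i\geq 2$, then \dfn{translation} by $e_i$ is an isomorphism of sheets $V_x\to V_{x+e_i}$. Let $R_0$ be the finite set consisting of $o$, $s$, $c^+$, and all non-plain elements $y\geq u$ with location in $\{0,1,2\}^2$. Every element of $\cS$, \emph{except possibly $t$}, has filter isomorphic as a sheet to that of an element of $R_0$.

The \dfn{name} of an element of $\cS$ is its class under the equivalence relation generated by the following rules:
\begin{itemize}
\item an element is equivalent to its image under any of the translations above;
\item opposite circuit elements are equivalent, \emph{unless} they are the hubs of a configuration with state $q_h$;
\item all plain elements are equivalent, and $s$ is equivalent to $t$.
\end{itemize}
There are finitely many names, and each floor element shares its name with exactly one element of $R_0$. Translation preserves the states and direction of a move and the place of a vertex along a wire. So two circuit elements of one cube that have the same rank and the same name are equal or opposite.

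\subsection{Padding}

Call a rank-two interval $[y,v]$ of $\cS$ \dfn{marked} if $y$ is not plain and $v\leq\Delta y$. Its \dfn{type} consists of the name of $y$, the name of $v$, the vector $r(v)-r(y)$, and the multiset of names of its middle elements. We make one exception, by splitting the common type of the four intervals $[s,c^\pm]$, $[t,c^\pm]$ into the two types
\begin{equation} \label{eq:twist}
\{[s,c^+],\,[t,c^-]\} \qquad\text{and}\qquad \{[s,c^-],\,[t,c^+]\}.
\end{equation}
Every type occurs with bottom in $R_0$, so there are finitely many. Give the types distinct odd \dfn{labels}, each at least $3$ and at least the size of the intervals of that type. The interval $[u,(0,1,1)]$ is alone in its type and has size $3$, and we give it the label $3$. Let $\alpha$ and $\beta$ be the labels of the two types in~\eqref{eq:twist}, in that order.

For each marked interval $[y,v]$, with label $k$, we do the following:
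\begin{itemize}
\item we insert elements, called \dfn{pads}, into $[y,v]$ until it has size $k$, and we give each of them the new name $k$;
\item for each of these pads $p$, we insert $k$ elements, called \dfn{fillers}, into $[p,\Delta y]$, so that this interval has size $k+1$.
\end{itemize}
We say that these pads and fillers \dfn{belong} to $y$. They and their covers all lie below $\Delta y$, so the resulting lattice $\cG$ is a sheet. Translations preserve types, so they extend to the filters of $\cG$, and they do so canonically once we number the elements inserted into each interval. From now on, filters and cubes are taken in $\cG$.

Call an integer $k\geq 2$ \dfn{solid} if it is odd or equal to $2$.

\begin{lemma} \label{lem:sizes}
There is a function $\nu$ from sizes to names for which the following hold in~$\cG$.
\begin{enumerate}
\item[(a)] If $[y,v]$ is a rank-two interval of size $k\geq 2$, then $y$ has name $\nu(k)$. Moreover, $y\in\cS$ if and only if $k$ is solid.
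\item[(b)] If $k$ is solid, it also determines the name of $v$ and the multiset of names of the middle elements of $[y,v]$.
\item[(c)] If $y\in\cS$, then every point of $[y,\Delta y]$ has degree at least $2$. Hence the name of the point is obtained by applying $\nu$ to its degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $[y,v]$ have size $k\geq 2$. Then $v$ is a join of covers of $y$, so $v\leq\Delta y$. Also $v\in\cS$, since a pad or filler covers only one element. If $y$ is plain, then $k=2$ and the whole interval is plain. If $y\in\cS$ is not plain, then $[y,v]$ is marked and $k$ is its label. If $y$ is a pad, then one of the middle elements is a filler, so $k\geq 4$ is even and $y$ has name $k-1$. Finally, $y$ is not a filler, since a filler has only one cover. This proves (a) and (b).

For (c), let $z$ be a point of $[y,\Delta y]$. If $z$ is plain, then $[z,\Delta y]$ has size $2$, because $r(\Delta y)-r(z)$ is a sum of two distinct unit vectors. If $z\in\cS$ is not plain, then $[z,\Delta y]$ is marked. Otherwise $z$ is a pad belonging to $y$, and $[z,\Delta y]$ received fillers.
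\end{proof}

\begin{lemma} \label{lem:cubes}
The incidence graph of a cube $C_x$ is connected. Every automorphism of $C_x$ sends each point or line in $\cS$ to one with the same name, fixes $x+e_1$ and $x+e_2$, and sends each circuit element to itself or its opposite.
\end{lemma}

\begin{proof}
The grid points and lines of $C_x$ form a connected graph, and everything added later is joined to them. The name of a point is determined by its degree. A line in $\cS$ has solid size, which determines its name, while the other lines have size $1$. So names are preserved, which gives the claim about circuit elements. The only floor points are $x+e_1$ and $x+e_2$. Their degrees are the labels of two walls with different vectors, so they cannot be exchanged.
\end{proof}

\subsection{The finite lattice}

Let $R$ consist of $R_0$ together with the pads and fillers that belong to elements of $R_0$. We define
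\[ L_T\coloneqq\text{the horizontal sum of the intervals $[y,\Delta y]$ of $\cG$, for $y\in R$}. \]
This is a finite graded lattice of rank three. It can be computed from $T$, since any finite number of ranks of $\cS$, with their names, can be written down from the rules of~$T$.

\begin{lemma} \label{lem:exists}
If $T$ does not halt, then $V_s$ and $V_t$ are isomorphic sheets, and $L_T$ is the core of an upho lattice.
\end{lemma}

\begin{proof}
Consider the undirected graph whose vertices are the configurations and whose edges are the moves, and let $\Gamma$ be the component of the initial configuration. The machine is deterministic, so one end of a move leads to the state $q_h$ if and only if the other does (an observation going back to Post~\cite{post}). Hence no configuration in $\Gamma$ has state $q_h$.

Define a map $g\colon V_s\cap\cS\to V_t\cap\cS$ as follows. It sends $s$ to $t$. It reverses the sign of every signed grid element, and of every circuit element created for a configuration or move in $\Gamma$. It fixes everything else. This is an isomorphism; note that the only wires ending at signed grid elements come from the initial configuration, which is in $\Gamma$. It preserves positions and commutes with $\Delta$. It also preserves names, because it moves no hub with state $q_h$. Finally, it sends $[s,c^\pm]$ to $[t,c^\mp]$, in agreement with~\eqref{eq:twist}. So $g$ preserves labels, and it extends to an isomorphism of sheets $V_s\to V_t$.

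The only filters of $\cG$ that were not already represented in the list $(V_y)_{y\in R}$ are those of $t$ and of the pads and fillers belonging to $t$. The map $g$ takes care of these. So the list is closed, and Theorem~\ref{thm:glue} applies.
\end{proof}

When $T$ halts, this exchange of signs is blocked, even if we only try to define it one cube at a time.

\begin{lemma} \label{lem:wires}
Suppose that $T$ halts. For each floor element $x$, let $\gamma_x$ be an automorphism of $C_x$. Assume that each port is fixed by both or by neither of the two automorphisms acting on it. Then $\gamma_u$ fixes $c^+$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:cubes} throughout. If $y^+$ and $z^+$ are adjacent circuit elements in $C_x$, then $y^+$ and $z^-$ are not adjacent. So if $\gamma_x$ fixes $y^+$, it fixes $z^+$. Together with the hypothesis on ports, this shows that if the positive hub at one end of a move is fixed, then so is the positive hub at the other end.

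The two hubs of the final configuration of the run have different names, so they are fixed. Following the run backwards, we find that $\gamma_u$ fixes the positive hub of the initial configuration. It then fixes the last interior vertex of the wire from that hub to $(1,0,1)^+$. The only plain line through this vertex is $(1,0,1)^+$, and the only plain point on that line is $c^+$. So $\gamma_u$ fixes $c^+$.
\end{proof}

\section{Automorphisms and undecidability} \label{sec:auto}

In this section, $\cL$ is an \emph{arbitrary} upho lattice with core $L_T$. We do not assume that it was obtained by gluing sheets. We will show that $\cL$ nevertheless contains a grid of cubes that fit together correctly, and that it has an automorphism to which Lemma~\ref{lem:wires} applies.

We use capital letters for elements of $\cL$. Write $\Delta X$ for the join of the covers of $X$, and $L_X\coloneqq[X,\Delta X]$. We fix an isomorphism $L_X\cong L_T$ for each $X$, so that we may speak of the blocks of $L_X$. The \dfn{width} of a cover $X\lessdot Y$ is the size $k$ of $[Y,\Delta X]$, that is, the degree of the point $Y$ in $L_X$. If $k\geq 2$, then $\Delta X$ is a join of covers of $Y$, and so
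\begin{equation} \label{eq:width}
\Delta X \text{ is a line of size $k$ in } L_Y.
\end{equation}
In this case we put $N(X,Y)\coloneqq\nu(k)$. We think of it as the name of $Y$ as seen from $X$. The next lemma says that different viewpoints give consistent names.

\begin{lemma} \label{lem:names}
Let $X\lessdot Y$ have solid width $k$.
\begin{enumerate}
\item[(a)] The name $N(Y,Z)$ is defined for every middle element $Z$ of $[Y,\Delta X]$. These names form the same multiset as the names of the middle elements of any rank-two interval of size $k$ in $\cG$.
\item[(b)] If $X\lessdot Y'$ also has solid width, and $Z$ is a line of $L_X$ through $Y$ and $Y'$, then $N(Y,Z)=N(Y',Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:width} and Lemma~\ref{lem:sizes}(a), the line $\Delta X$ of $L_Y$ lies in a block whose bottom is in $\cS$. So (a) follows from Lemma~\ref{lem:sizes}(b) and (c).

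For (b), the covers $Y\lessdot Z$ and $Y'\lessdot Z$ have widths $j,j'\geq 2$, by (a). By~\eqref{eq:width}, $\Delta Y$ and $\Delta Y'$ are lines of $L_Z$, of sizes $j$ and $j'$. Both pass through the point $\Delta X$ of $L_Z$. So they lie in the same block, say $[z,\Delta z]$, and then $\nu(j)$ and $\nu(j')$ are both the name of~$z$.
\end{proof}

Let $x$ be a floor element. Exactly one element of $R$ has the same name as $x$, and its block is isomorphic to $C_x$. A \dfn{chart} for $x$ at $X$ is an isomorphism from $C_x$ onto this block of $L_X$. The block can be described intrinsically. By Lemmas~\ref{lem:sizes} and~\ref{lem:cubes}, its points and lines form the only component of the incidence graph that has a line of some size $k\geq 2$ with $\nu(k)$ the name of $x$. In particular, every automorphism of $L_X$ preserves it.

\begin{lemma} \label{lem:walls}
Let $\iota$ be a chart for $x$ at $X$, let $a\in\{x+e_1,x+e_2\}$, and let $\iota'$ be a chart for $a$ at $\iota(a)$. Then $\iota$ and $\iota'$ agree on $x+e_1+e_2$. For each pair of opposite ports $z^+,z^-$ in the wall $[a,\Delta x]$, we have $\iota(\{z^+,z^-\})=\iota'(\{z^+,z^-\})$.
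\end{lemma}

\begin{proof}
If $y\in\cS$ is a point of $C_x$, then $X\lessdot\iota(y)$ has solid width, equal to the size of $[y,\Delta x]$. For a line $z$ of $C_x$ through $y$, put $N(z)\coloneqq N(\iota(y),\iota(z))$. By Lemma~\ref{lem:names}(b), this does not depend on the choice of $y$. By Lemma~\ref{lem:names}(a), the values of $N$ on the lines through any such $y$ are a rearrangement of the true names of those lines.

The lines through $a$ are the middle elements of the wall. They are plain elements, ports, pads, and the floor element $x+e_1+e_2$. We claim that $N(z)$ is the true name of $z$ whenever $z$ is one of these lines and is not a pad.

If $z$ is plain, it contains a plain point at position $x+e_3$. All lines through that point are plain, so $N(z)$ is the plain name. By counting, no other line through $a$ receives the plain name.

If $z$ is a port, it contains the last interior vertex $p$ of its wire. The other lines through $p$ are an interior vertex of that wire and the pads of $[p,\Delta x]$. Since $p$ and $a$ have different names, $[p,\Delta x]$ and the wall have different labels. So the name of $z$ is the only name that occurs both among the lines through $p$ and among the lines through $a$.

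If $z=x+e_1+e_2$, it contains the other floor point $b$ of $C_x$. The walls $[a,\Delta x]$ and $[b,\Delta x]$ have different labels, and their ports come from moves of different counters. So the only names that occur in both are the name of $z$ and the plain name, and we have already excluded the latter. This proves the claim.

Now let $k$ be the label of the wall $[a,\Delta x]$. By~\eqref{eq:width}, $\Delta X$ is a line of size $k$ in $L_{\iota(a)}$, so it is in the image of $\iota'$. A line of size $k$ in $C_a$ is plain and has position $x+\one$, so it is $\Delta x$. Therefore $\iota'(\Delta x)=\Delta X$, and $\pi\coloneqq(\iota')^{-1}\circ\iota$ permutes the middle elements of the wall. By Lemma~\ref{lem:sizes}(c), the name of $\pi(z)$ is $N(z)$. The claim now shows that $\pi$ fixes $x+e_1+e_2$ and preserves each pair of opposite ports.
\end{proof}

Next we use the twist in~\eqref{eq:twist}.

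\begin{lemma} \label{lem:forced}
The lattice $\cL$ has an automorphism that exchanges the points $c^+$ and $c^-$ of the block $C_u$ of its core. Moreover, $\cL$ is not colorable.
\end{lemma}

\begin{proof}
In the block $[o,\Delta o]$ of $L_{\hat 0}$, let $Y$ and $Y'$ be the points corresponding to $s$ and $t$, and let $Z$ be the line corresponding to $u$. Put $E\coloneqq\Delta\hat 0$. Since $\Delta o=c^+$, the covers $\hat 0\lessdot Y$ and $\hat 0\lessdot Y'$ have widths $\alpha$ and $\beta$. So $E$ is a line of size $\alpha$ in $L_Y$ and of size $\beta$ in $L_{Y'}$, and in both it passes through $Z$.

Because $t\notin R$, the lattice $L_T$ has just one line of size $\alpha$ and one of size $\beta$. They are the lines $c^+$ and $c^-$ of the block $[s,\Delta s]$. They share the point $u$, and their other points are pads named $\alpha$ and $\beta$, respectively. Now $N(Y,Z)=N(Y',Z)$ by Lemma~\ref{lem:names}(b). Hence, in both $L_Y$ and $L_{Y'}$, the point $Z$ is the common point of these two lines.

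Since $\cL$ is upho, there is an isomorphism $\psi\colon V_Y\to V_{Y'}$. By what we have just shown, $\psi(Z)=Z$. But $\psi(E)\neq E$, since these lines of $L_{Y'}$ have sizes $\alpha$ and $\beta$. So $\psi$ restricts to an automorphism of $V_Z$ that moves the point $E$ of $L_Z$.

The cover $Y\lessdot Z$ has width $3$, the size of $[u,\Delta s]$. So $E$ lies on a line of size $3$ in $L_Z$, namely $\Delta Y$. The only line of size $3$ in $L_T$ is the line $(0,1,1)$ of $C_u$. Its points are $e_2$, $c^+$, and $c^-$, and the first is fixed by every automorphism, by Lemma~\ref{lem:cubes}. Thus our automorphism of $V_Z\cong\cL$ exchanges $c^+$ and $c^-$.

If $\cL$ had an upho coloring, we could choose $\psi$ to preserve colors. The covers of $Z$ have distinct colors, so $\psi$ would fix all of them, including $E$. This is a contradiction.
\end{proof}

We now have all the ingredients for our first main result.

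\begin{thm} \label{thm:main}
The rank-three lattice $L_T$ is the core of an upho lattice if and only if $T$ does not halt. Consequently, no algorithm decides whether a finite graded lattice of rank three is a core, and the set of rank-three cores is not recursively enumerable.
\end{thm}

\begin{proof}
In view of Lemma~\ref{lem:exists} and Theorem~\ref{thm:minsky}, it remains to derive a contradiction when $T$ halts and $\cL$ is an upho lattice with core $L_T$.

By induction on rank, we define for each floor element $x$ an element $X_x\in\cL$ and a chart $\iota_x$ for $x$ at $X_x$. Let $X_u\coloneqq\hat 0$, and let $\iota_u$ be the inclusion of the block $C_u$. Given $\iota_x$, put $X_{x+e_i}\coloneqq\iota_x(x+e_i)$ for $i=1,2$, and choose any chart there. An element $y=x+e_1+e_2$ receives two definitions, $\iota_{x+e_1}(y)$ and $\iota_{x+e_2}(y)$, but both equal $\iota_x(y)$ by Lemma~\ref{lem:walls}.

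Let $\gamma$ be the automorphism from Lemma~\ref{lem:forced}. If $\gamma$ fixes $X_x$, then it preserves the image of $\iota_x$, so $\gamma_x\coloneqq\iota_x^{-1}\circ\gamma\circ\iota_x$ is an automorphism of $C_x$. By Lemma~\ref{lem:cubes}, $\gamma$ then fixes $X_{x+e_1}$ and $X_{x+e_2}$. Hence $\gamma_x$ is defined for every floor element $x$.

By Lemma~\ref{lem:walls}, the two charts defined on a pair of opposite ports send it to the same pair of elements of $\cL$. So the $\gamma_x$ satisfy the hypothesis of Lemma~\ref{lem:wires}, and $\gamma_u$ fixes $c^+$. This contradicts the choice of $\gamma$.
\end{proof}

\begin{cor} \label{cor:nomonoid}
There is a finite graded lattice of rank three which is the core of an upho lattice, but is not the core of any colorable upho lattice.
\end{cor}

\begin{proof}
Let $T$ be a machine that increments a counter forever, and apply Lemmas~\ref{lem:exists} and~\ref{lem:forced}.
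\end{proof}

\begin{remark}
Let $T$ be a machine that searches for a contradiction in ZFC. If ZFC is consistent, then $L_T$ is a core, but by G\"odel's second incompleteness theorem ZFC does not prove that it is one.
\end{remark}

\section{Listing the colorable upho lattices with a given core} \label{sec:listing}

A colorable upho lattice is specified by a finite monoid presentation, and there are finitely many such lattices with a given core. So one could still hope to list them, as proposed in~\cite[\S5]{upho2}. Hopkins and Lewis point out that listing each of them only once would require testing for isomorphism. Our second main result says that this cannot be done. All presentations below have length-preserving relations.

\begin{thm} \label{thm:iso}
There is no algorithm for either of the following tasks.
\begin{enumerate}
\item[(a)] Given finite presentations of two left-cancellative monoids whose divisibility orders are upho lattices with the same rank-three core, decide whether these lattices are isomorphic.
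\item[(b)] Given a finite graded lattice $L$ of rank three, output a list of finite monoid presentations whose divisibility orders are the colorable upho lattices with core $L$, each occurring exactly once up to isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Given a machine $T$, let $R^s\coloneqq R\cap V_s$. Obtain $R^t$ from $R^s$ by replacing $s$, and the pads and fillers belonging to $s$, with $t$ and those belonging to $t$. The lists $(V_y)_{y\in R^s}$ and $(V_y)_{y\in R^t}$ are closed whether or not $T$ halts. Let $\cL^s\coloneqq\widehat{V_s}$ and $\cL^t\coloneqq\widehat{V_t}$ be the upho lattices that Theorem~\ref{thm:glue} produces from these respective lists.

We first check that they are colorable. For $y\in V_s$ there is a canonical isomorphism $\theta_y$ from $V_y$ to a listed sheet. If $y$ is plain, it is the unique isomorphism of sheets onto $V_{c^+}$. Otherwise it is the unique composite of inverse translations, possibly the identity, that carries $y$ into $R^s$. By uniqueness, $\theta_z=\theta_{\theta_y(z)}\circ\theta_y$ on $V_z$ whenever $y\leq z$. So if we color each cover $y\lessdot z$ by the pair $(\theta_y(y),\theta_y(z))$, all the maps $\theta_y$ preserve colors, and Corollary~\ref{cor:gluecolor} applies. The same goes for $V_t$. The colored cores, and hence presentations of the two monoids, can be computed from $T$.

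If $T$ does not halt, the isomorphism $g$ from Lemma~\ref{lem:exists} matches up the members in which the two lists differ. So $\cL^s\cong\cL^t$ by Lemma~\ref{lem:hatfilters}.

Suppose that $T$ halts and that $\gamma\colon\cL^s\to\cL^t$ is an isomorphism. Both lattices contain the sheet $V_u$. The unique lines of sizes $\alpha$ and $\beta$ in the core are $c^+$ and $c^-$ for $\cL^s$, but $c^-$ and $c^+$ for $\cL^t$. So $\gamma(c^\pm)=c^\mp$ and $\gamma(u)=u$. By Theorem~\ref{thm:glue}, in both lattices each cube $C_x$ is a block in the core of the filter of $x$, and it has the intrinsic description given before Lemma~\ref{lem:walls}. So if $\gamma(x)=x$, then $\gamma$ restricts to an automorphism of $C_x$, and it fixes $x+e_1$ and $x+e_2$. By induction, $\gamma$ restricts to an automorphism of every cube. Lemma~\ref{lem:wires} now gives $\gamma(c^+)=c^+$, a contradiction.

Thus $\cL^s\cong\cL^t$ if and only if $T$ does not halt. Comparing their cores is a finite check, so an algorithm for (a) would contradict Theorem~\ref{thm:minsky}.

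Finally, an algorithm for (b) would give one for (a). The first $n$ ranks of a divisibility order can be computed from the presentation. By K\"onig's lemma, two finite-type $\N$-graded posets are isomorphic if their first $n$ ranks are isomorphic for all $n$. So we can find the entry of the list isomorphic to a given colorable upho lattice, by increasing $n$ until all the other entries have been ruled out. Doing this for both inputs decides (a).
\end{proof}

The algorithm proposed in~\cite[\S5]{upho2} also rests on a conjecture, which we now recall. Let $L$ be a finite graded lattice whose atoms have join $\hat 1$. A \dfn{pre-upho coloring} colors the covers of $L$ by atoms, subject to two conditions. Each cover $\hat 0\lessdot a$ has color $a$. For each $w\neq\hat 0,\hat 1$, the interval from $w$ to the join of its covers has a rank- and color-preserving isomorphism onto an induced subposet of $L$. Such a coloring defines a monoid, by the presentation described in Section~\ref{sec:background}. Part of~\cite[Conjecture~5.3]{upho2} is that this monoid is left-cancellative. The following example shows that it need not be.

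\begin{example} \label{ex:conj}
We describe a colored lattice $L$ of rank four, denoting elements by the color words of chains that reach them from $\hat 0$. The atoms are $a,b,c,d,x,y,z$. The seven elements of rank two are
\[ ac=bc,\quad ad,\quad bd,\quad cd=dd; \qquad xb=ya,\quad yb=zd,\quad za=xa. \]
The first four are covered by a single element $p$. Each of the last three is covered by an element that covers nothing else. These four elements of rank three are covered by $\hat 1$, and all covers starting in rank two or three have color $d$. This is a graded lattice with $20$ elements, whose atoms have join $\hat 1$.

Apart from $\hat 0$, only $a,b,x,y,z$ have more than one cover. The intervals $[a,p]$ and $[b,p]$ are colored copies of $[\hat 0,cd]$. The intervals $[x,\hat 1]$ and $[y,\hat 1]$ are colored copies of the induced subposet $\{\hat 0,a,b,ad,bd,p\}$, and $[z,\hat 1]$ is a colored copy of $\{\hat 0,a,d,ad,dd,p\}$. So the coloring is pre-upho. In its monoid we have
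\[ zac=xac=xbc=yac=ybc=zdc. \]
But $ac\neq dc$, because the only relations of length two are the five displayed above. So the monoid is not left-cancellative. The example uses the fact that the embeddings in a pre-upho coloring are not required to preserve joins.
\end{example}

We close with two questions that our methods leave open. The proof of Theorem~\ref{thm:main} depends on automorphisms, and Theorem~\ref{thm:iso} does not rule out a list with repetitions.

\begin{question}
Is it decidable whether a finite graded lattice is the core of a \emph{colorable} upho lattice?
\end{question}

By~\cite[\S3]{upho2}, a positive answer would let us recognize the cores among lattices with no nontrivial automorphisms. In another direction, the lattices $L_T$ are neither atomic nor semimodular, while many of the examples and non-examples in~\cite{upho1} are lattices of flats of matroids.

\begin{question}
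Is it decidable whether a finite geometric lattice is a core?
\end{question}

\end{document}
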